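\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stable intersections of conformal Cantor sets: a short proof]
{A short proof of the stable intersection theorem for conformal Cantor sets}
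\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Araújo, Moreira and Zamudio Espinosa: for an open and dense set of pairs of conformal regular Cantor sets $K,K'\subset\C$ whose Hausdorff dimensions add up to more than two, the translations that produce a stable intersection are dense in $K'-K$. The proof needs neither the scale recurrence lemma nor estimates for randomly perturbed limit geometries. It moves only one of the two sets, and it gives $C^\infty$ density without assuming that the sets are non-essentially real.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of \cite{AMZ}, in which Araújo, Moreira and Zamudio Espinosa carried the work of Moreira and Yoccoz \cite{MY} over to the complex plane. We first state it in its plainest form; the full statement is theorem \ref{thm:main}.

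\begin{theorem}\label{thm:intro}
The space of pairs of conformal Cantor sets with $HD(K)+HD(K')>2$ contains an open and dense set $\mathcal V$ such that, for every $(K,K')\in\mathcal V$, the set
\[
\mathcal I_s=\{\zeta\in\C:\ (K+\zeta,K')\text{ has stable intersection}\}
\]
is dense in $\mathcal I=\{\zeta\in\C:\ (K+\zeta)\cap K'\neq\emptyset\}$. For these pairs $K-K'$ has non-empty interior.
\end{theorem}

Stable intersections of Cantor sets are the mechanism behind Newhouse's persistent homoclinic tangencies \cite{N}. The study of these bifurcations led Palis to conjecture that the difference of two generic regular Cantor sets in the line either has measure zero or contains an interval (see \cite{PT}). Moreira and Yoccoz proved this by showing that a recurrent compact set of relative configurations forces stable intersections, and by creating such a set with a random perturbation.

In the complex setting, Buzzard \cite{B} found persistent tangencies for automorphisms of $\C^2$. Araújo and Moreira \cite{AM} attached conformal Cantor sets to complex horseshoes and extended the recurrent compact criterion to them; see \cite{NZ} for higher dimensions. Moreira and Zamudio \cite{MZ} proved the complex scale recurrence lemma. The proof in \cite{AMZ}, the only one we know of, rests on both \cite{AM} and \cite{MZ}.

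We keep the probabilistic scheme of Moreira and Yoccoz. One considers configurations in which the two sets come $\rho$-close in many separate places, and moves these places by independent random translations. Each place then offers an independent chance of renormalizing to a configuration of the same kind. Three changes make the scheme short.

\begin{enumerate}
\item The number of chances is a power of $1/\rho$, so each needs only probability $\rho^{\ve}$. With this loss allowed, a counting argument (lemma \ref{lem:marstrand}) gives a whole disc of good relative scales, whose radius does not depend on $\rho$. Two periodic orbits lead into that disc in a bounded number of steps. This replaces the scale recurrence lemma and the non-linearity conditions it requires.
\item We perturb inside one small disc and use only first returns to it. The perturbation changes each of the relevant inverse branches by an exact translation (lemma \ref{lem:family}), so perturbed and unperturbed limit geometries need not be compared.
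\item We prove recurrence for all univalent maps of that disc, rather than for limit geometries alone. This class is small enough for a union bound, and the set to which we must return no longer depends on the random parameter.
\end{enumerate}

The first point adapts an idea of Peres and Shmerkin \cite{PS} and of Hochman and Shmerkin \cite{HS}: iterating a one-scale Marstrand estimate gives bounds that are stable under a change of projection, and a dense orbit then spreads them to all projections. See \cite{P} for recent dimension results of this kind for self-conformal sets. The closest precedent we know for the Moreira--Yoccoz argument without scale recurrence is Takahashi's work \cite{T} on self-similar sets in the line. He randomizes the contraction ratios of a refined system, and he also keeps the perturbed words apart from those used to define the target set. The two preliminary perturbations in subsection \ref{sub:pert}, and the passage from theorem \ref{thm:rec} to theorem \ref{thm:main}, follow \cite{AMZ} and \cite{MY}. We prove them here, and no result of \cite{AMZ} or \cite{MZ} is assumed. Besides standard facts, we quote only the existence of limit geometries and the recurrent compact criterion, both from \cite{AM}.

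Section \ref{sec:prelim} collects the background, reduces everything to theorem \ref{thm:rec} and proves the counting lemma. Section \ref{sec:random} builds the random family. Section \ref{sec:proof} derives theorem \ref{thm:rec} from propositions \ref{prop:prob} and \ref{prop:area}, which are established in sections \ref{sec:prob} and \ref{sec:area} respectively.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notations}

\begin{itemize}
\item Derivatives are written $D$. Primes mark objects that belong to the second Cantor set.
\item As in \cite{AM}, a linear map of $\R^2=\C$ is \emph{conformal} if it is multiplication by a non-zero complex number, with which we identify it. \emph{Affine} means $z\mapsto sz+t$ with $s\in\C^*$.
\item $V_r(A)$ is the open $r$-neighbourhood of $A$, $B(x,r)$ is an open ball, and $c\Delta$ is the disc $\Delta$ dilated by $c$ about its centre.
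\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. The constant depends only on data already fixed. It never depends on the small parameters $r,\rho$, nor on the words, points and maps being quantified over.
\item \emph{Univalent} means holomorphic and injective. Let $h$ be univalent on $\Delta=B(q,r_0)$ and let $c<1$. \emph{Koebe's theorems} say that $|Dh|\approx|Dh(q)|$ and $|D^2h|\lesssim|Dh(q)|$ on $c\Delta$, with constants depending only on $c$ and $r_0$, and that $h(\Delta)\supset B(h(q),r_0|Dh(q)|/4)$.
\end{itemize}

\subsection{The space of conformal regular Cantor sets}\label{sub:space}

Let $\Sigma$ be a mixing subshift with more than one point, given by a finite alphabet and a set of admissible pairs of letters. Take disjoint compact connected pieces $G(a)\subset\C$, one for each letter, and a $C^m$ map $g$, $m>1$, which is an expanding diffeomorphism from a neighbourhood of each piece onto its image. Suppose that $g(G(a))$ contains $G(b)$ if $(a,b)$ is admissible and misses it otherwise. The points whose orbits stay in the pieces form a \emph{regular Cantor set} $K$, always understood to come with $g$. It is \emph{conformal} if $Dg$ is conformal at every point of $K$. As in \cite{AM}, we thicken the pieces slightly so that $G(b)\subset\inter g(G(a))$ for admissible pairs. Then $K$ lies in the interior of the pieces, and the same pieces serve for all maps $C^1$-close to $g$.

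The conformal Cantor sets of type $\Sigma$ and class $C^m$, $1<m\le\infty$, form the space $\Om^m_\Sigma$, with the $C^m$ topology on $g$. The union $\Om_\Sigma$ of these spaces has the inductive limit topology: a set is open if it meets every $\Om_\Sigma^m$ in an open set.

An admissible word $w=(a_0,\dots,a_n)$ has length $n$ and determines an inverse branch $f_w:G(a_n)\to G(a_0)$ of $g^n$. We put
\[
G(w)=f_w(G(a_n)),\qquad K(w)=K\cap G(w),\qquad \|w\|=\diam G(w).
\]
If $v$ begins with the last letter of $u$, then $uv$ is their concatenation with this letter written once, so that $f_{uv}=f_u\circ f_v$. We use three standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} (Bounded distortion, see \cite{AM}.) The size $\|w\|$ decays exponentially with the length, and $\|uv\|\approx\|u\|\,\|v\|$. For $x,y\in K(a_n)$ we have $|Df_w(x)|\approx\|w\|$ and $|f_w(x)-f_w(y)|\approx\|w\|\,|x-y|$. Hence $\dist(K(w),K\setminus K(w))\gtrsim\|w\|$.
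\item\label{S2} (Bowen's formula, see \cite[\S20]{Pe}.) The dimension $d=HD(K)$ is continuous in $K$. The $d$-dimensional Hausdorff measure on $K$ gives mass $\approx\|w\|^d$ to $K(w)$, and mass $\approx r^d$ to $B(x,r)$ for $x\in K$ and $r\le1$.
\item\label{S3} If $\tilde g$ is $C^1$-close to $g$, conformal or not, then $\|\tilde f_w-f_w\|_{C^0}\lesssim\|\tilde g-g\|_{C^0}$ for all $w$, since the error made at each step is contracted by the following ones. So $\tilde K$ lies within $O(\|\tilde g-g\|_{C^0})$ of $K$.
\end{enumerate}

Given a small $r>0$, stop each itinerary at the first word $w$ with $\|w\|\le r$. The resulting sets $K(w)$ partition $K$, and we call them \emph{$r$-blocks}. By \ref{S1} they are at least $5c_0r$ apart, for some constant $c_0>0$. For each block $P$ we fix a smooth function $\chi_P$ with values in $[0,1]$, equal to $1$ on $V_{c_0r}(P)$, supported in $V_{2c_0r}(P)$, and with $\|D^j\chi_P\|\lesssim r^{-j}$ for each $j$.

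\subsection{Limit geometries}

Choose base points $c_a\in K(a)$; for nearby Cantor sets, use the points with the same itineraries. If $h$ is defined on $G(a)$ and $Dh(c_a)$ is conformal, its normalization is
\[
[h]=\big(h-h(c_a)\big)/Dh(c_a).
\]
Let $\Sigma^-$ be the compact space of admissible sequences $\te=(\dots,\te_{-1},\te_0)$, and write $\te|n=(\te_{-n},\dots,\te_0)$.

\begin{proposition}[{\cite[\S3]{AM}}]\label{prop:limit}
Let $K\in\Om^m_\Sigma$ and $1<m_0<\min(m,2)$. The maps $[f_{\te|n}]$ converge in $C^{m_0}$ to an embedding $k^\te:G(\te_0)\to\C$. The convergence is exponentially fast, uniformly in $\te$ and in a neighbourhood of $K$ in $\Om_\Sigma^m$.
\end{proposition}

The \emph{limit geometry} $k^\te$ is therefore continuous in $(K,\te)$, and $Dk^\te$ is conformal on $K(\te_0)$. For $w=(\te_0,\dots,a_n)$ there is an affine map $F^\te_w$ such that
\begin{equation}\label{eq:F}
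k^\te\circ f_w=F^\te_w\circ k^{\te w},\qquad DF^\te_w=D(k^\te\circ f_w)(c_{a_n}),\qquad |DF^\te_w|\approx\|w\|.
\end{equation}

Now let $h$ be of class $C^m$, $1<m<2$, near $x=f_{\te|n}(c_{\te_0})$, with $Dh(x)$ conformal. Put $\sigma=Df_{\te|n}(c_{\te_0})$. Then $[h\circ f_{\te|n}]$ is $[f_{\te|n}]$ followed by the map $z\mapsto(h(x+\sigma z)-h(x))/(\sigma Dh(x))$, which on bounded sets is $O(|\sigma|^{m-1})$-close to the identity in $C^m$. Consequently
\begin{equation}\label{eq:zoom}
[h\circ f_{\te|n}]-k^\te\longrightarrow0\quad\text{in $C^{m_0}$, for some $m_0>1$, as $n\to\infty$.}
\end{equation}
This is uniform in $\te$ and $h$, as long as $1/|Dh(x)|$ and the $C^{m-1}$ norm of $Dh$ on a disc of fixed radius about $x$ stay bounded.

\subsection{Recurrent compact criterion for stable intersections}\label{sub:criterion}

A \emph{configuration} of $G(a)$ is an embedding $h:G(a)\to\C$ of class $C^m$ for some $m>1$. Configurations also carry the inductive limit topology. A pair $(h,h')$ of configurations of $G(a)$ and $G(a')$ is \emph{intersecting} if $h(K(a))\cap h'(K'(a'))\ne\emptyset$. It has \emph{stable intersection} if this persists on a neighbourhood of $(K,K',h,h')$.

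Stable intersection is an open condition, and it is preserved when $h$ and $h'$ are followed by the same affine map. The maps $(K,h)\mapsto h\circ f_w$ and $(K,\te,s,t)\mapsto sk^\te+t$ are continuous.\footnote{It suffices to check this in each class $C^m$, because a subset $S$ of a product of these spaces is open once it is open in each class. Indeed, let $(x,y)\in S$ be of class $C^{m_1}$, with $2>m_1>m_2>\cdots\to1$, and put $A_1=\{x\}$, $B_1=\{y\}$. Given a $C^{m_n}$-compact set $A_n\times B_n\subset S$, let $A_{n+1},B_{n+1}$ be the $C^{m_{n+1}}$-closures of small $C^{m_n}$-neighbourhoods of $A_n,B_n$. They are $C^{m_{n+1}}$-compact by Arzelà--Ascoli, and their product lies in $S$ if the neighbourhoods are small enough. Then $\bigcup A_n$ and $\bigcup B_n$ are open and their product lies in $S$. Locally compact factors are treated in the same way.}
In particular, if $(h\circ f_w,h'\circ f_{w'})$ has stable intersection, then so does $(h,h')$.

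A \emph{relative configuration} is a point $\xi=(\te,\te',s,t)$ of $\Sigma^-\times\Sigma'^-\times\C^*\times\C$. It stands for the pair $(h_\xi,k^{\te'})$, where $h_\xi=sk^\te+t$. For words $w,w'$ beginning with $\te_0,\te_0'$, the \emph{renormalization} $\hat\xi=T_wT_{w'}\xi=(\te w,\te'w',\hat s,\hat t)$ is defined by
\begin{equation}\label{eq:renorm}
h_{\hat\xi}=(F^{\te'}_{w'})^{-1}\circ h_\xi\circ f_w .
\end{equation}
Thus $\hat s=s\,DF^\te_w/DF^{\te'}_{w'}$, and $t\mapsto\hat t$ is a bijection of $\C$. If $\hat\xi$ has stable intersection, so does $\xi$. A compact set $\LL$ of relative configurations is \emph{recurrent} if each of its points has a renormalization in $\inter\LL$. A different choice of base points only changes the coordinates $(s,t)$.

\begin{theorem}[{\cite[Theorem B]{AM}}]\label{thm:criterion}
For any pair in $\Om_\Sigma\times\Om_{\Sigma'}$, every point of a recurrent compact set has stable intersection.
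\end{theorem}

\subsection{Perturbation of conformal Cantor sets}\label{sub:pert}

Call $K$ \emph{holomorphic} if $g$ is $C^\infty$ and is holomorphic on a neighbourhood of $K$.

\begin{lemma}\label{lem:hol}
Holomorphic Cantor sets are dense in $\Om_\Sigma$. If $K\in\Om^\infty_\Sigma$ and $HD(K)>1$, then $K$ is a $C^\infty$ limit of holomorphic Cantor sets.
\end{lemma}

\begin{proof}
We start with the second statement. If a smooth real function vanishes on $K$, so does its gradient; otherwise some $K(w)$, which has dimension greater than one, would lie on a smooth curve. Since $\bar\partial g$ vanishes on $K$, so do all its derivatives, by induction. The Taylor polynomials of $g$ at points of $K$ are therefore holomorphic. Given $\ell\ge1$, let $g_P$ be the one of degree $\ell$ at some point of the $r$-block $P$, and put
\[
\tilde g=g+\sum_P\chi_P\,(g_P-g).
\]
This map is holomorphic on $V_{c_0r}(K)$. Taylor's and Leibniz's formulas give $\|\tilde g-g\|_{C^j}\lesssim r^{\ell+1-j}$ for $j\le\ell$. So $\tilde g\to g$ in $C^\ell$ as $r\to0$, and $\tilde K\subset V_{c_0r/2}(K)$ by \ref{S3}.

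For the first statement, let $g$ be $C^m$ with $1<m<2$ and use the same formula with $\ell=1$. The $g_P$ are holomorphic because $K$ is conformal. Now $\tilde g-g$ is $O(r^m)$ in $C^0$, $O(r^{m-1})$ in $C^1$ and $O(1)$ in $C^m$. Hence it tends to zero in $C^{m_0}$ for $m_0<m$, and again $\tilde K\subset V_{c_0r/2}(K)$. Finally, convolve $\tilde g$ with a radial mollifier of very small support. This makes it $C^\infty$, changes it little in $C^{m_0}$, and by the mean value property does not change it near $\tilde K$.
\end{proof}

Fix letters $a$ and $a'$ of the two alphabets. A \emph{loop} at $a$ is a word of positive length from $a$ to $a$. It is \emph{simple} if $a$ occurs only at its ends. Every loop is a concatenation of simple loops in a unique way. There are at least two simple loops, for otherwise $K(a)$ would be a point. Fix distinct simple loops $\alpha,\beta$ at $a$, and a loop $\alpha'$ at $a'$. Let $p,p'$ be the fixed points of $f_\alpha,f_{\alpha'}$, take them as the base points $c_a,c_{a'}$, and put
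\[
\lambda=Df_\alpha(p),\qquad\lambda'=Df_{\alpha'}(p').
\]
We call $(K,K')$ \emph{non-resonant} if $\{\lambda^i/\lambda'^j:\ i,j\ge n\}$ is dense in $\C^*$ for every $n$.

\begin{lemma}\label{lem:nonres}
If $K$ is holomorphic and $K'\in\Om_{\Sigma'}$, then $K$ is a $C^\infty$ limit of holomorphic Cantor sets $\tilde K$ with $(\tilde K,K')$ non-resonant.
\end{lemma}

\begin{proof}
Near $G(a)$, replace $g(z)$ by $g(p+\tau(z-p))$ with $\tau\in\C$ close to $1$. The new Cantor set is holomorphic by \ref{S3}. The orbit of $p$ meets $G(a)$ only at $p$, so $\lambda$ becomes $\lambda/\tau$. The group $\C^*/\lambda'^{\Z}$ is a two-dimensional torus. By Kronecker's theorem, the positive powers of $\lambda/\tau$ are dense in it for almost every $\tau$. For such $\tau$, every $s\in\C^*$ is a limit of numbers $(\lambda/\tau)^i/\lambda'^j$ with $i\to\infty$, and comparing moduli shows that $j\to\infty$ as well.
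\end{proof}

\subsection{Main theorems}

The heart of the matter is the following statement, whose proof occupies sections \ref{sec:random}--\ref{sec:prob}.

\begin{theorem}\label{thm:rec}
Let $(K,K')\in\Om_\Sigma\times\Om_{\Sigma'}$ be non-resonant, with $K$ holomorphic and $HD(K)+HD(K')>2$. Every $C^\infty$ neighbourhood of $K$ contains a holomorphic $\tilde K$ such that $(\tilde K,K')$ is non-resonant and has a non-empty recurrent compact set.
\end{theorem}

Let $U\subset\Om_\Sigma\times\Om_{\Sigma'}$ consist of the pairs with the following property: for every $(\te,\te',s)$ there is some $t$ such that $(\te,\te',s,t)$ has stable intersection. The next theorem contains both main theorems of \cite{AMZ}, where the $C^\infty$ statements are proved for non-essentially real Cantor sets.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $U$ is open in $\Om_\Sigma\times\Om_{\Sigma'}$.
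\item Every pair with $HD(K)+HD(K')>2$ can be approximated, moving only one of the two sets, by pairs that lie in $U$ and have a non-empty recurrent compact set. If the pair is in $\Om^\infty_\Sigma\times\Om^\infty_{\Sigma'}$, the approximation holds in that space.
\item Let $(K,K')\in U$, and let $h,h'$ be configurations whose derivatives are conformal at the points of $K,K'$. Then the $\zeta\in\C$ for which $(h+\zeta,h')$ has stable intersection are dense among those for which it is intersecting.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(K,K')\in U$. There is $R_0$ such that, for all nearby pairs, renormalizing by one letter changes $|s|$ by a factor of at most $R_0$. Lengthening $w$ if $|s|>1$, or $w'$ if $|s|<1$, we can bring any triple $(\te,\te',s)$ into the compact set where $R_0^{-1}\le|s|\le R_0$. So it is enough to check the definition of $U$ on that set. A value of $t$ that works for $(K,K',\te,\te',s)$ works on a neighbourhood of it, and a finite cover finishes the argument.

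(ii) The statement is symmetric in the two sets, so assume $HD(K)>1$. By lemmas \ref{lem:hol} and \ref{lem:nonres}, the continuity of dimension and theorem \ref{thm:rec}, a small perturbation of $K$ makes the pair non-resonant with a non-empty recurrent compact set $\LL$. We show that such a pair lies in $U$.

Pick $(\eta,\eta',s_0,t_0)\in\inter\LL$, and words $v,v'$ that begin with $a,a'$ and end with long final segments of $\eta,\eta'$. Given $(\te,\te',s)$, take words $u,u'$ from $\te_0,\te_0'$ to $a,a'$, and put $w=u\alpha^iv$, $w'=u'\alpha'^jv'$. By \eqref{eq:F} and \eqref{eq:zoom}, the numbers $\lambda^{-i}DF^\te_w$ and $\lambda'^{-j}DF^{\te'}_{w'}$ have non-zero limits as $i,j\to\infty$. Non-resonance then gives $i,j$ for which $s\,DF^\te_w/DF^{\te'}_{w'}$ is as close to $s_0$ as we like. Choose $t$ so that the renormalized translation is $t_0$. Then $T_wT_{w'}(\te,\te',s,t)\in\LL$, and $(\te,\te',s,t)$ has stable intersection by theorem \ref{thm:criterion}.

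(iii) Suppose that $h(x)+\zeta=h'(x')$ with $x\in K$, $x'\in K'$. Take initial words $w_n,w_n'$ of the itineraries of $x,x'$ with $\|w_n\|\approx\|w_n'\|\to0$. Let $A_n$ be the affine map with $A_n\circ h'\circ f_{w_n'}=[h'\circ f_{w_n'}]$, and write
\[
A_n\circ(h+\zeta)\circ f_{w_n}=s_n[h\circ f_{w_n}]+t_n .
\]
Here $|DA_n|\to\infty$ and $|s_n|\approx1$, and $t_n$ is bounded because the two images meet. By \eqref{eq:zoom} and compactness, along a subsequence $s_n\to s$, $[h\circ f_{w_n}]\to k^\te$ and $[h'\circ f_{w_n'}]\to k^{\te'}$ for some $(\te,\te',s)$. Take $t$ such that $(\te,\te',s,t)$ has stable intersection. Then so does $(s_n[h\circ f_{w_n}]+t,[h'\circ f_{w_n'}])$ for large $n$. Hence so does $(h+\zeta_n,h')$, where $\zeta_n=\zeta+(t-t_n)/DA_n\to\zeta$.
\end{proof}

Theorem \ref{thm:intro} follows by taking $\mathcal V=U\cap\{HD(K)+HD(K')>2\}$ and applying (iii) to the identity maps of the pieces. Its last assertion holds because $\mathcal I_s$ is a non-empty open subset of $K'-K$.

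\subsection{A stable Marstrand lemma}

For $s\in\C$ let $\pi_s:\C^2\to\C$ be the map $\pi_s(z_1,z_2)=z_2-sz_1$. If $|s|\le2$, then
\begin{equation}\label{eq:pi}
|\pi_s(z)|\le3|z|\qquad\text{and}\qquad|z|\le3|z_1|+|\pi_s(z)|.
\end{equation}
The next lemma involves no dynamics. Its proof combines Kaufman's averaging argument \cite{K} with a counting version of the local entropy averages of \cite{HS}. What matters is that $\delta$ does not depend on $\rho$.

\begin{lemma}\label{lem:marstrand}
Let $\kappa>2$, and let $\nu$ be a probability measure with compact support $Z\subset\C^2$ such that $\nu(B(z,r))\approx r^\kappa$ for $z\in Z$ and $r\le1$. For every $\ve>0$ there is $\delta\in(0,\frac12]$ with the following property. For each small enough $\rho$ there are $s$ with $1\le|s|\le2$ and a Borel set $Z_0\subset Z$ with $\nu(Z_0)\ge\frac12$, such that
\[
\nu\{z\in Z_0\cap B:\ |\Pi(z)-t|\le\rho\}\le\rho^{2-\ve}r^{\kappa-2}
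\]
for every map $\Pi:Z\to\C$ with $\Lip(\Pi-\pi_s)\le\delta$, every $t\in\C$, and every ball $B$ of radius $r\in[\rho,1]$.
\end{lemma}

\begin{proof}
Let $1/\delta$ be a large integer, to be chosen at the end; the constants in this proof do not depend on it. A \emph{cell of level $j$} is a non-empty intersection of $Z$ with a half-open cube of the grid of side $\delta^j$ in $\R^4$. It has diameter at most $2\delta^j$ and measure $\lesssim\delta^{j\kappa}$. The cells of level $j$ inside one cell of level $j-1$ are its \emph{children}, and are \emph{siblings} of each other and of themselves. Choose a point $z_Q$ in each cell $Q$. For $Q$ of level $j\ge1$, let $\mu(Q,s)$ be the number of siblings $\tilde Q$ of $Q$ with
\begin{equation}\label{eq:sibling}
|\pi_s(z_Q-z_{\tilde Q})|\le16\,\delta^j .
\end{equation}

By \eqref{eq:pi}, the set of $s$ in the annulus $1\le|s|\le2$ that satisfy \eqref{eq:sibling} has area $\lesssim\min(1,\delta^{2j}|z_Q-z_{\tilde Q}|^{-2})$. For $i\ge0$, the hypothesis on $\nu$ allows $O(2^{i\kappa})$ siblings with $|z_Q-z_{\tilde Q}|\le2^i\delta^j$. Since $\kappa>2$,
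\[
\int_{1\le|s|\le2}\mu(Q,s)\,ds\lesssim\sum_{1\le2^i\le4/\delta}2^{i(\kappa-2)}\lesssim\delta^{2-\kappa}.
\]
Let $n$ be the largest integer with $\delta^n\ge\rho$, and let $Q_j(z)$ be the cell of level $j$ containing $z$. By Fubini's theorem and Markov's inequality, there are a constant $C$, a point $s$ of the annulus and a set $Z_0$ of measure at least $\frac12$ on which
\[
\frac1n\sum_{j=1}^n\big(1+\delta^{\kappa-2}\mu(Q_j(z),s)\big)\le C .
\]
The terms of this sum are at least $1$, and their product is at most $C^n$ by the inequality of arithmetic and geometric means. Hence
\begin{equation}\label{eq:product}
\prod_{j=l+1}^n\mu(Q_j(z),s)\le C^n\delta^{(2-\kappa)(n-l)}\qquad(z\in Z_0,\ 0\le l\le n).
\end{equation}

Now fix $\Pi$ and $t$, and call a cell \emph{hit} if it contains a point $z$ with $|\Pi(z)-t|\le\rho$. If two such points $z,\tilde z$ lie in siblings of level $j\le n$, then
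\[
|\pi_s(z-\tilde z)|\le2\rho+\delta|z-\tilde z|\le4\delta^j,
\]
and \eqref{eq:sibling} follows from \eqref{eq:pi}. So a hit cell $Q$ of such a level has at most $\mu(Q,s)$ hit siblings.

Start at a hit cell of level $l$ and descend to level $n$, each time choosing a hit child uniformly at random. By \eqref{eq:product}, each hit descendant of level $n$ that meets $Z_0$ is reached with probability at least $C^{-n}\delta^{(\kappa-2)(n-l)}$. There are therefore at most $C^n\delta^{(2-\kappa)(n-l)}$ of them, and their total measure is $\lesssim C^n\delta^{2n}\delta^{l(\kappa-2)}$.

Take the largest $l$ with $\delta^l\ge r$. The ball $B$ meets $O(1)$ cells of level $l$. As $\delta^n<\rho/\delta$ and $\delta^l<r/\delta$, the measure in the statement is $\lesssim\delta^{-\kappa}C^n\rho^2r^{\kappa-2}$. Choose $\delta$ so that $C\le\delta^{-\ve/2}$. Then $C^n\le\rho^{-\ve/2}$, and the lemma holds for small $\rho$.
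\end{proof}

\section{Random perturbations of conformal Cantor sets}\label{sec:random}

From here on $(K,K')$ is as in theorem \ref{thm:rec}. We fix an integer $\ell\ge2$; it suffices to find $\tilde K$ arbitrarily $C^\ell$-close to $K$.

\subsection{Return words}

For a large $n$, let $W$ be the set of words $u\alpha$, where $u$ is a loop at $a$ of length $n$. Let $X\subset K(a)$ be the set of points whose itinerary is a concatenation of words of $W$. It is a conformal Cantor set for an iterate of $g$, with pieces $G(v)$, $v\in W$.

Put $d=HD(K)$. Mixing, \ref{S1} and \ref{S2} give $\sum_{v\in W}\|v\|^d\gtrsim1$, uniformly in $n$. So $\sum_{v\in W}\|v\|^{d_1}\to\infty$ as $n\to\infty$, for each $d_1<d$. Recall that $HD(X)\ge d_1$ whenever $|f_v(x)-f_v(y)|\ge b_v|x-y|$ on $K(a)$ and $\sum b_v^{d_1}\ge1$ \cite[Proposition 9.7]{F}. By \ref{S1} we can take $b_v\approx\|v\|$. We may therefore fix $n$ so that
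\[
\kappa:=HD(X)+HD(K')>2 .
\]

The loop $e=\beta^{n+1}$ will serve as a marker. A \emph{return word} is a loop
\[
w=e\,\alpha\,v_1\cdots v_l,\qquad l\ge0,\quad v_i\in W\cup\{\alpha\}.
\]
Written in simple loops, $\alpha v_1\cdots v_l$ begins and ends with $\alpha$ and has no $n+1$ consecutive $\beta$'s. So $e$ occurs in $we$ only at the beginning and at the end. This means that
\begin{equation}\label{eq:first}
g^j(f_w(z))\notin G(e)\qquad\text{for $z\in G(e)$ and $0<j<\operatorname{length}(w)$.}
\end{equation}

Let $q=f_e(p)$. Fix an open disc $\Delta\subset G(e)$ centred at $q$, of radius $r_0$ so small that $g$ is holomorphic on $V_{r_0}(K)$. Inverse branches contract, so $f_w$ is univalent on $\Delta$ for every word $w$ ending in $a$. Let $Y$ be the compact set of points in the closure of $\frac14\Delta$ whose itinerary has the form $e\,\alpha\,v_1v_2\cdots$ with $v_i\in W\cup\{\alpha\}$. Then
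\begin{equation}\label{eq:XinY}
f_e\circ f_\alpha^i(X)\subset Y\qquad\text{for all large }i.
\end{equation}

Let $\rho>0$ be small. For $x\in Y$, let $w(x)$ be the shortest return word $w$ with $x\in G(w)$ and $\|w\|<\rho$. Since $W$ is finite, \ref{S1} gives
\begin{equation}\label{eq:wx}
f_{w(x)}(\Delta)\subset B(x,\rho),\qquad|Df_{w(x)}(q)|\approx\|w(x)\|\approx\rho .
\end{equation}
Let $\RR$ be the finite set of the words $w(x)$. Let $\Theta\subset\Sigma^-$ be the non-empty, open and closed set of sequences that end with a word of $\RR$.

\subsection{The family $g^\om$}

We set
\begin{equation}\label{eq:param}
r=\rho^{1/(\ell+1)},\qquad\ve=\frac{\kappa-2}{5(\ell+1)},\qquad N=\lceil\rho^{-3\ve}\rceil,
\end{equation}
so that $r^{\kappa-2}=\rho^{5\ve}$. From now on a \emph{block} is an $r$-block of $K$ that meets $Y$. Let $\om=(\om_P)$ be independent random variables, one for each block, uniformly distributed in $B(0,c_1\rho)$. The constant $c_1$ is chosen in section \ref{sec:prob}. Define
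\[
g^\om(z)=g\Big(z-\sum_P\chi_P(z)\,\om_P\Big).
\]
Objects attached to $g^\om$ carry a superscript $\om$. The sets $Y$ and $\RR$ and the blocks always refer to the unperturbed map.

\begin{lemma}\label{lem:family}
If $\rho$ is small, the following hold for every $\om$.
\begin{enumerate}[label=(\roman*)]
\item $\|g^\om-g\|_{C^\ell}\lesssim r$, the set $K^\om$ is holomorphic, and $(K^\om,K')$ is non-resonant.
\item If $x\in Y\cap P$ and $w=w(x)$, then $f^\om_w=f_w+\om_P$ on $\Delta$. In particular $f_w^\om$ maps $\Delta$ univalently into $\frac13\Delta$.
\item If $\te\in\Theta$, then $k^{\te,\om}$ is univalent on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum $\sum\chi_P\om_P$ is $O(\rho)$ in $C^0$ and $O(\rho r^{-\ell})=O(r)$ in $C^\ell$. It is locally constant on $V_{c_0r}(K)$, so $g^\om$ is holomorphic there, and this set contains $K^\om$ by \ref{S3}. The sum is supported in $\Delta\subset G(e)$, which the orbit of $p$ avoids, so $p$ and $\lambda$ do not change.

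(ii) For $z\in\Delta$, the point $f_w(z)+\om_P$ is within $(1+c_1)\rho<c_0r$ of $x$. Hence $g^\om$ sends it to $g(f_w(z))$. By \eqref{eq:first}, its $g^\om$-orbit then agrees with the $g$-orbit of $f_w(z)$ until it arrives at $z$.

(iii) Let $w\in\RR$ and let $u$ be any word ending in $a$. By \ref{S3}, $f^\om_{uw}(\Delta)$ is within $O(\rho)$ of $G(uw)$, a set of diameter $O(\rho)$ that meets $K$. So it lies in $V_{c_0r}(K)$, where $g^\om$ is holomorphic. Starting from (ii), induction on the length of $u$ shows that $f^\om_{uw}$ is holomorphic on $\Delta$. The embedding $k^{\te,\om}$ is thus a uniform limit of holomorphic maps on $\Delta$.
\end{proof}

\section{Proof of theorem \ref{thm:rec}}\label{sec:proof}

\subsection{Rich states}

Write $K^{\te'}=k^{\te'}(K'(\te_0'))$, and fix a disc $\Delta'$ centred at $0$ such that $K^{\te'}\subset\frac12\Delta'$ for all $\te'$. Fix $R\ge8$ such that adding one letter to $w'$ always changes $|DF^{\te'}_{w'}|$ by a factor between $4/R$ and $R/4$.

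\begin{definition}
A \emph{state} is a pair $(h,\te')$, where $h:\Delta\to\C$ is univalent and $\te'\in\Sigma'^-$. It is \emph{rich} if $1\le|Dh(q)|\le R$ and
\[
\dist\big(h(Y\cap P),K^{\te'}\big)\le\rho\qquad\text{for at least $N$ blocks $P$.}
\]
It is \emph{strictly rich} if this holds with the three signs $\le$ replaced by $<$. Two states $(h,\te')$ and $(\tilde h,\tilde\te')$ are \emph{close} if
\[
\te_0'=\tilde\te_0',\qquad\|k^{\te'}-k^{\tilde\te'}\|_{C^1}\le\rho^3,\qquad|h-\tilde h|\le\rho^3\ \text{ on }\tfrac12\Delta .
\]
\end{definition}

None of these notions involves $\om$. For $w\in\RR$ and $w'$ beginning with $\te_0'$, we imitate \eqref{eq:renorm} and put
\[
T^\om_wT_{w'}(h,\te')=\big((F^{\te'}_{w'})^{-1}\circ h\circ f^\om_w,\ \te'w'\big).
\]
This is again a state, by lemma \ref{lem:family}(ii). The probabilistic estimate we need is the following.

\begin{proposition}\label{prop:prob}
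Let $c_1$ be large and $\rho$ small, and let $(h,\te')$ be a rich state. With probability at least $1-\exp(-\rho^{-\ve})$, there are $w\in\RR$ and $w'$ such that $T^\om_wT_{w'}$ sends every state close to $(h,\te')$ to a strictly rich state.
\end{proposition}

It rests on a deterministic statement, which says that many translations produce richness, whatever the relative scale.

\begin{proposition}\label{prop:area}
For every $M\ge1$ there is $c(M)>0$ such that the following holds for all small enough $\rho$. Let $\te'\in\Sigma'^-$, and let $\phi:\Delta\to\C$ and $\psi:\Delta'\to\C$ be univalent, with $|D\phi(q)|$ and $|D\psi(0)|$ in $[1/M,M]$. Then the set of $t\in\C$ such that
\[
\dist\big(\phi(Y\cap P)+t,\ \psi(K^{\te'})\big)\le\rho/M\qquad\text{for at least $N$ blocks $P$}
\]
has area at least $c(M)\rho^\ve$.
\end{proposition}

\subsection{The recurrent compact set}

Assume the two propositions. We first count rich states up to closeness, by the classical estimate for the entropy of analytic functions \cite{KT}. If $(h,\te')$ is rich, then $|Dh(q)|\le R$ and $h(Y)$ comes within $\rho$ of $\Delta'$, so $|h|\lesssim1$ on $\frac34\Delta$ by Koebe's theorems. By Cauchy's estimates, the $j$-th term of the Taylor series of $h$ at $q$ is $O((2/3)^j)$ on $\frac12\Delta$. To know $h$ there up to $\rho^3$, it is thus enough to know the first $O(\log(1/\rho))$ terms up to $\rho^4$, and this leaves $O(\rho^{-8})$ possibilities for each term. By proposition \ref{prop:limit}, the last $O(\log(1/\rho))$ letters of $\te'$ determine $k^{\te'}$ up to $\rho^3$ in $C^1$. So there is a list of at most $\exp(O(\log^2\rho))$ rich states such that every rich state is close to one of them.

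For small $\rho$ we have $\exp(O(\log^2\rho))\exp(-\rho^{-\ve})<1$. Hence some $\om$ satisfies the conclusion of proposition \ref{prop:prob} for the whole list. For this $\om$,
\begin{equation}\label{eq:recur}
\text{every rich state is sent to a strictly rich state by some $T^\om_wT_{w'}$ with $w\in\RR$.}
\end{equation}

For a relative configuration $\xi=(\te,\te',s,t)$ of the pair $(K^\om,K')$ we have $h_\xi=sk^{\te,\om}+t$. If $\te\in\Theta$, then $(h_\xi|_\Delta,\te')$ is a state, by lemma \ref{lem:family}(iii). Define
\[
\LL=\{\xi:\ \te\in\Theta\text{ and }(h_\xi|_\Delta,\te')\text{ is rich}\}.
\]
The set $\Theta$ is open and closed, and the finitely many quantities in the definition of richness are continuous in $\xi$. So $\LL$ is closed, and a point of $\LL$ whose state is strictly rich is an interior point. Richness bounds $|s|$, $1/|s|$ and $|t|$, so $\LL$ is compact. Since $\te w\in\Theta$ for $\te\in\Theta$ and $w\in\RR$, \eqref{eq:renorm} and \eqref{eq:recur} show that $\LL$ is recurrent.

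To see that $\LL$ is non-empty, take $\te\in\Theta$, any $\te'$, and $s$ with $|sDk^{\te,\om}(q)|=1$. Proposition \ref{prop:area}, with $M=1$, $\phi=sk^{\te,\om}$ and $\psi$ the identity, gives $t$ with $(\te,\te',s,t)\in\LL$. By lemma \ref{lem:family}(i), $\tilde K=K^\om$ has all the properties required in theorem \ref{thm:rec} once $\rho$ is small. \qed

\section{Proof of proposition \ref{prop:area}}\label{sec:area}

In this section constants may depend on $M$. Let $k$ and $k'$ be the limit geometries of the periodic sequences $\cdots\alpha\alpha$ and $\cdots\alpha'\alpha'$, and put
\[
Z=k(X)\times k'(K'(a')).
\]
The maps $k,k'$ are bi-Lipschitz on these Cantor sets. By \ref{S2}, the normalized product $\nu$ of the Hausdorff measures of the two factors satisfies the hypothesis of lemma \ref{lem:marstrand}, with exponent $\kappa$. Apply that lemma with the $\ve$ of \eqref{eq:param}. It gives $\delta$, independent of $\rho$, and then $s$ and $Z_0$.

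\smallskip
\emph{Reaching the good scale.}
Choose a word $u'$ of bounded length from $\te_0'$ to $a'$, and put
\[
H=\phi\circ f_e,\qquad H'=\psi\circ k^{\te'}\circ f_{u'},\qquad\gamma=DH(p),\qquad\gamma'=DH'(p').
\]
By Koebe's theorems and proposition \ref{prop:limit}, $DH$ and $DH'$ are bounded in a Hölder norm on fixed discs about $p$ and $p'$, and $\gamma,\gamma'$ are conformal, of modulus $\approx1$. For large $i,j$ and $z=(k(x),k'(x'))\in Z$, define
\[
\Pi(z)=\frac{H'(f_{\alpha'}^j(x'))-H(f_\alpha^i(x))}{\gamma'\lambda'^j}
=[H'\circ f^j_{\alpha'}](x')-\frac{\gamma\lambda^i}{\gamma'\lambda'^j}\,[H\circ f^i_\alpha](x)+\text{const}.
\]
By \eqref{eq:zoom}, the two normalized maps tend to $k'$ and $k$ in $C^1$ on neighbourhoods of $K'(a')$ and $X$, uniformly in $\phi,\psi,\te'$. Together with \eqref{eq:XinY}, this gives a constant $n_1$ such that
\begin{equation}\label{eq:steer}
\Lip(\Pi-\pi_s)\le\delta,\qquad f_e\circ f_\alpha^i(X)\subset Y,\qquad|\gamma'\lambda'^j|\le1/M
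\end{equation}
whenever $i,j\ge n_1$ and $|\gamma\lambda^i/(\gamma'\lambda'^j)-s|<\delta/2$. Such $i,j$ exist by non-resonance. Since $\gamma/\gamma'$ and $s$ range over fixed compact subsets of $\C^*$, we can choose $(i,j)$ in a finite set that does not depend on $\rho,\phi,\psi,\te'$. We do so.

\smallskip
\emph{Many translations carry much mass.}
Let $S_t=\{z\in Z_0:\ |\Pi(z)-t|\le\rho\}$. By Fubini's theorem,
\[
\int_\C\nu(S_t)\,dt=\pi\rho^2\nu(Z_0)\ge\rho^2 .
\]
As $\Pi$ is $4$-Lipschitz, $S_t$ is empty for $t$ outside a disc of radius $O(1)$. So, for a small constant $c>0$, the set $E=\{t:\ \nu(S_t)\ge c\rho^2\}$ contributes at least $\rho^2/2$ to the integral. Covering $Z$ by unit balls, we get $\nu(S_t)\lesssim\rho^{2-\ve}$ from lemma \ref{lem:marstrand}. Hence $E$ has area $\gtrsim\rho^\ve$.

\smallskip
\emph{Much mass requires many blocks.}
Fix $t\in E$. Sort the points $z=(k(x),k'(x'))$ of $S_t$ into classes, according to the block that contains the point $y=f_e\circ f_\alpha^i(x)$ of $Y$. Let $z,\tilde z$ be in the same class. Their first coordinates differ by $O(r)$, because $i$ is bounded. Moreover $|\pi_s(z-\tilde z)|\le2\rho+\delta|z-\tilde z|$. Since $\delta\le\frac12$, \eqref{eq:pi} gives $|z-\tilde z|\lesssim r$. By lemma \ref{lem:marstrand}, each class has measure
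\[
\lesssim\rho^{2-\ve}r^{\kappa-2}=\rho^{2+4\ve}.
\]
The number of non-empty classes is therefore $\gtrsim\rho^{-4\ve}$, and so it is at least $N$ for small $\rho$.

For $z\in S_t$, the point $y'=k^{\te'}\circ f_{u'}\circ f^j_{\alpha'}(x')$ lies in $K^{\te'}$, and by \eqref{eq:steer}
\[
|\phi(y)+\gamma'\lambda'^jt-\psi(y')|=|\gamma'\lambda'^j|\,|\Pi(z)-t|\le\rho/M .
\]
So the set in the proposition contains $\gamma'\lambda'^jE$. Since $j$ is bounded, its area is $\gtrsim\rho^\ve$. \qed

\section{Proof of proposition \ref{prop:prob}}\label{sec:prob}

Let $(h,\te')$ be rich, and let $P$ be one of $N$ blocks that witness this. We will find words $w,w'$ and a set $E_P\subset B(0,c_1\rho)$ of area $\gtrsim\rho^{2+\ve}$, all independent of $\om$, such that $w,w'$ have the required property whenever $\om_P\in E_P$. This is enough. Indeed, the $N$ events $\{\om_P\in E_P\}$ are independent, and for small $\rho$ each has probability at least $\rho^{2\ve}$. They all fail with probability at most
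\[
(1-\rho^{2\ve})^N\le\exp(-\rho^{-\ve}).
\]

\smallskip
\emph{The words.}
Choose $x\in Y\cap P$ and $x'\in K'(\te_0')$ with $|h(x)-k^{\te'}(x')|\le\rho$, and put $w=w(x)$. By Koebe's theorems, $|Dh|\approx1$ and $|D^2h|\lesssim1$ on $\frac12\Delta$. As $w'$ runs through the initial words of the itinerary of $x'$, the quantity
\[
\sigma=\big|Dh(x)\,Df_w(q)/DF^{\te'}_{w'}\big|
\]
starts at $O(\rho)$ and tends to infinity. Stop at the first $w'$ with $\sigma\ge2$, and write $F=F^{\te'}_{w'}$. The choice of $R$ and \eqref{eq:wx} give
\begin{equation}\label{eq:sigma}
2\le\sigma\le R/2,\qquad|DF|\approx\rho .
\end{equation}

\smallskip
\emph{The set $E_P$.}
By \eqref{eq:F} the disc $F(\Delta')$ contains $k^{\te'}(x')$, so it lies within $O(\rho)$ of $h(x)$. By Koebe's theorems, $h(\frac12\Delta)$ contains a disc of radius $\gtrsim1$ about $h(x)$, on which $|Dh^{-1}|\approx1$. Thus $h^{-1}\circ F$ is univalent on $\Delta'$, with values within $O(\rho)$ of $x$ and derivative of modulus $\approx\rho$. Fix a constant $M$ so large that
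\[
\phi=\rho^{-1}f_w,\qquad\psi=\rho^{-1}\,h^{-1}\circ F
\]
satisfy the hypotheses of proposition \ref{prop:area}, and that $F^{-1}\circ h$ has Lipschitz constant at most $M/(2\rho)$ on $\frac12\Delta$.

Let $E_P$ be $\rho$ times the set of translations given by that proposition. It has area at least $c(M)\rho^{2+\ve}$. Recall that $F\circ k^{\te'w'}=k^{\te'}\circ f_{w'}$. For each $\tau\in E_P$ there are therefore $N$ points $y\in Y$ in distinct blocks, each with a point $y'\in K'$ in the domain of $f_{w'}$, such that
\begin{equation}\label{eq:match}
\big|f_w(y)+\tau-h^{-1}\big(k^{\te'}(f_{w'}(y'))\big)\big|\le\rho^2/M .
\end{equation}
The first and third terms are both within $O(\rho)$ of $x$, so $|\tau|\lesssim\rho$. None of the constants so far involves $c_1$, and we now fix $c_1$ so large that always $E_P\subset B(0,c_1\rho)$.

\smallskip
\emph{The renormalized states are strictly rich.}
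Suppose that $\om_P\in E_P$. By lemma \ref{lem:family}(ii), $f^\om_w=f_w+\om_P$ on $\Delta$. Applying $F^{-1}\circ h$ to the two points compared in \eqref{eq:match}, with $\tau=\om_P$, we get
\begin{equation}\label{eq:half}
\frac{\big|h(f^\om_w(y))-k^{\te'}(f_{w'}(y'))\big|}{|DF^{\te'}_{w'}|}\le\frac\rho2
\end{equation}
for each of the $N$ pairs $(y,y')$.

Let $(\tilde h,\tilde\te')$ be close to $(h,\te')$, and let $(\hat h,\tilde\te'w')$ be its image under $T^\om_wT_{w'}$. If we replace $(h,\te')$ by $(\tilde h,\tilde\te')$, the left side of \eqref{eq:half} becomes $|\hat h(y)-k^{\tilde\te'w'}(y')|$. In this replacement the numerator changes by at most $2\rho^3$. The denominator, which is $\approx\rho$, changes by a factor $1+O(\rho^3)$, by \eqref{eq:F}. Hence
\[
|\hat h(y)-k^{\tilde\te'w'}(y')|\le\rho/2+O(\rho^2)<\rho .
\]
Finally, $f^\om_w(q)$ is within $O(\rho)$ of $x$, and $|D\tilde h-Dh|\lesssim\rho^3$ on $\frac13\Delta$ by Cauchy's estimates. So
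\[
|D\hat h(q)|=\big|D\tilde h(f^\om_w(q))\,Df_w(q)/DF^{\tilde\te'}_{w'}\big|=\sigma\,(1+O(\rho)),
\]
which lies strictly between $1$ and $R$ by \eqref{eq:sigma}. The state $(\hat h,\tilde\te'w')$ is strictly rich. \qed

\end{document}
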